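\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{algo}[proposition]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathbf{L}^{\infty}}
\newcommand{\Lo}{\mathbf{L}^{1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of well-posedness for 1D Initial Boundary Value
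  Problems for scalar balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent We give a short, self-contained proof of Rossi's
  well-posedness theorem for a scalar balance law on a bounded
  interval, with flux and source depending on time, space and the
  unknown. Solutions are built from a system of ordinary differential
  equations which discretises the quasilinear form of the equation.
  The a priori bounds and the entropy inequality, boundary terms
  included, come from the sign of its coefficients. One comparison
  estimate then gives both uniqueness among all bounded entropy
  solutions and stability with respect to data, flux and source. Two
  of the bounds in the original statement need a correction, which we
  justify by examples.

  \medskip

  \noindent\textit{2020~Mathematics Subject Classification: 35L04,
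    35L65, 65M12, 65M20}
\end{abstract}

\section{Introduction}

Let $]a,b[$ be a bounded interval and let $I=\,]0,T[$. This note is
about the Initial Boundary Value Problem (IBVP)
\begin{equation}
  \label{eq:ibvp}
  \left\{
    \begin{array}{l@{\qquad}l}
      \partial_t u+\partial_x\bigl[f(t,x,u)\bigr]=g(t,x,u),
      & (t,x)\in I\times\,]a,b[,\\
      u(0,x)=u_o(x), & x\in\,]a,b[,\\
      u(t,a)=u_a(t),\quad u(t,b)=u_b(t), & t\in I,
    \end{array}
  \right.
\end{equation}
with data of bounded variation. Our purpose is to simplify the proof
of~\cite[Theorem~2.4]{Rossi}, which provides existence, uniqueness and
explicit bounds for its solution.

The theory of entropy solutions on bounded domains goes back to
Bardos, le Roux and N\'ed\'elec~\cite{BLN}. Their vanishing viscosity
proof is extended in~\cite{CR15} to smooth non zero boundary data. The
$\Li$ theory is due to Otto~\cite{Otto}, see
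also~\cite[Chapter~2]{MNRR}, and was developed by
Vovelle~\cite{Vovelle} and Martin~\cite{Martin}. For fluxes
independent of $x$, solutions have also been obtained from kinetic
approximations~\cite{Milisic}, from the Engquist--Osher
scheme~\cite{NK} and by front tracking~\cite{CR16}.

The only proof we know that covers~\eqref{eq:ibvp} with general $\BV$
data and gives explicit $\BV$ bounds is the one in~\cite{Rossi}.
Following~\cite{DFG,Vovelle}, it uses a conservative Lax--Friedrichs
scheme with operator splitting. Since the flux depends on $x$, the
total variation bound requires expanding second differences of the
numerical flux, with a separate computation at each endpoint.
Uniqueness is imported from~\cite[Theorem~4.3]{CR15}, through the
equivalence of two notions of solution proved in~\cite{RossiDef}.

Here we give up the conservation form. We write the equation as
\begin{equation}
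  \label{eq:quasi}
  \partial_t u+\partial_u f(t,x,u)\,\partial_x u=G(t,x,u),
  \qquad G=g-\partial_x f,
\end{equation}
keep time continuous, and split $\partial_u f$ into its positive and
negative parts at each cell interface. Each cell is then pulled
towards its two neighbours. The $\Li$ and total variation bounds use
nothing else about the transport term, so its dependence on $x$ plays
no role and there is no CFL condition. The entropy inequality follows
from the monotonicity of the sign function and the fundamental theorem
of calculus on each cell.

For uniqueness, we compare an arbitrary bounded solution with the one
just constructed. Because the latter has bounded variation, one
difference quotient disposes of the delicate commutator in
Kru\v{z}kov's doubling of variables~\cite{Kruzkov}, and one algebraic
identity handles the boundary. We need neither a second notion of
solution nor traces of the arbitrary solution. The same computation
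proves the stability estimate~\cite[Theorem~2.6]{Rossi}. Beyond basic
real analysis, we rely only on Gronwall's lemma and on the theorems of
Cauchy--Lipschitz, Helly and Arzel\`a--Ascoli.

The individual tools are classical, and our contribution is their
combination. The splitting of $\partial_u f$ is that of Engquist and
Osher~\cite{EO}. The sign argument for the total variation is the
semi-discrete form of Harten's~\cite{Harten}; see~\cite{Sanders,Osher}
for semi-discrete schemes and their entropy inequalities. The use of a
$\BV$ bound inside the doubling of variables comes
from~\cite{Kuznetsov,BP,KR}, and it appears in~\cite{Rossi} to
estimate the difference of two fluxes. One-sided time kernels are used
for instance in~\cite{EGH}. Lemma~\ref{lem:bdry} is Otto's argument,
in the form found in~\cite{Vovelle,NK}, and the
identity~\eqref{eq:split} is built on the flux of his boundary
entropy.

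\smallskip

Section~\ref{sec:MR} states the results and compares them with those
of~\cite{Rossi}. Section~\ref{sec:ex} constructs the solution and
establishes the comparison estimate. The two theorems are deduced in
Section~\ref{sec:proofs}.

\section{Main Results}
\label{sec:MR}

Let $\Pi=I\times\,]a,b[$ and $\Sigma=[0,T]\times[a,b]\times\R$. We
write $s^\pm=\max\{\pm s,0\}$, $\sgn^+(s)=\mathbf{1}_{\{s>0\}}$,
$\sgn^-(s)=-\mathbf{1}_{\{s<0\}}$ and $\sgn=\sgn^++\sgn^-$. The
hypotheses are those of~\cite{Rossi}. Regularity is meant up to $x=a$
and $x=b$, as the constants there require.
\begin{description}
\item[(f)] $f\in\CC^2(\Sigma)$, and $\partial_u f$,
  $\partial^2_{xu}f$ are bounded on $\Sigma$.
\item[(g)] $g\in\CC^2(\Sigma)$, and $\partial_u g$ is bounded on
  $\Sigma$.
\item[(D)] $u_o\in(\Li\cap\BV)(]a,b[)$ and
  $u_a,u_b\in(\Li\cap\BV)(I)$.
\end{description}
Set $L=\norm{\partial_u f}_{\Li(\Sigma)}$ and
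\[
  q^\pm(t,x,z,k)=\sgn^\pm(z-k)\bigl(f(t,x,z)-f(t,x,k)\bigr),
  \qquad q=q^++q^-.
\]
These functions are $L$--Lipschitz in $z$ and in $k$, and $q$ is
symmetric in $(z,k)$. As in~\cite{Rossi}, solutions are understood in
the sense of Martin and Vovelle~\cite{Martin,Vovelle}.

\begin{definition}
  \label{def:MV}
  A function $u\in\Li(\Pi)$ is an \emph{MV--solution}
  to~\eqref{eq:ibvp} if, for both signs, every $k\in\R$ and every
  $\phi\in\CC^1_c(]-\infty,T[\,\times\R;\R^+)$,
  \begin{equation}
    \label{eq:MV}
    \begin{aligned}
      &\iint_\Pi\Bigl\{(u-k)^\pm\,\partial_t\phi
      +q^\pm(t,x,u,k)\,\partial_x\phi\\
      &\qquad\qquad+\sgn^\pm(u-k)
      \bigl(g(t,x,u)-\partial_x f(t,x,k)\bigr)\phi\Bigr\}\dd x\dd t
      +\int_a^b(u_o-k)^\pm\phi(0,x)\dd x\\
      &+L\int_0^T\Bigl\{(u_a-k)^\pm\phi(t,a)
      +(u_b-k)^\pm\phi(t,b)\Bigr\}\dd t\ \geq\ 0.
    \end{aligned}
  \end{equation}
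  We call it \emph{regular} if moreover
  $u\in\CC^0([0,T];\Lo(]a,b[))$, $u(0)=u_o$ and
  $\sup_t\tv(u(t))<\infty$.
\end{definition}

\noindent By mollification, Lipschitz test functions are admissible
too. For $t\in\,]0,T]$ define
\begin{align*}
  \mathcal{C}_1(t)&=\norm{\partial_x f(\cdot,\cdot,0)}_{\Li([0,t]\times[a,b])}
  +\norm{g(\cdot,\cdot,0)}_{\Li([0,t]\times[a,b])},\\
  \mathcal{C}_2(t)&=\norm{\partial^2_{xu}f}_{\Li([0,t]\times[a,b]\times\R)}
  +\norm{\partial_u g}_{\Li([0,t]\times[a,b]\times\R)},\\
  \mathcal{B}(t)&=\max\bigl\{\norm{u_o}_{\Li(]a,b[)},\,
  \norm{u_a}_{\Li([0,t])},\,\norm{u_b}_{\Li([0,t])}\bigr\},\\
  \mathcal{U}(t)&=\bigl(\mathcal{B}(t)+t\,\mathcal{C}_1(t)\bigr)
  e^{t\,\mathcal{C}_2(t)},\qquad
  \Sigma_t=[0,t]\times[a,b]\times[-\mathcal{U}(t),\mathcal{U}(t)],\\
  \mathcal{K}(t)&=2\,\mathcal{C}_1(t)
  +\bigl(\norm{u_a}_{\Li([0,t])}+\norm{u_b}_{\Li([0,t])}\bigr)
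  \norm{\partial_u G}_{\Li(\Sigma_t)}
  +(b-a)\norm{\partial_x G}_{\Li(\Sigma_t)},
\end{align*}
with $G$ as in~\eqref{eq:quasi}. The jumps of the data at the two
corners add up to
\[
  J=|u_a(0^+)-u_o(a^+)|+|u_b(0^+)-u_o(b^-)|.
\]

\begin{theorem}
  \label{thm:main}
  Under \textbf{(f)}, \textbf{(g)} and \textbf{(D)}, and for any
  $T>0$, problem~\eqref{eq:ibvp} has exactly one MV--solution $u$. It
  is regular and belongs to $(\Li\cap\BV)(\Pi)$. For
  $0<\tau<t\leq T$,
  \begin{align}
    \label{eq:Linf}
    &\norm{u(t)}_{\Li(]a,b[)}\leq\mathcal{U}(t),\\
    \label{eq:TV}
    &\tv(u(t))\leq\mathcal{V}(t):=e^{t\,\mathcal{C}_2(t)}
    \bigl(\tv(u_o)+J+\tv(u_a;]0,t[)+\tv(u_b;]0,t[)+t\,\mathcal{K}(t)\bigr),\\
    \label{eq:Lip}
    &\norm{u(t)-u(t-\tau)}_{\Lo(]a,b[)}\leq\tau
    \Bigl(\norm{\partial_u f}_{\Li(\Sigma_t)}\mathcal{V}(t)
    +(b-a)\norm{G}_{\Li(\Sigma_t)}\Bigr).
  \end{align}
\end{theorem}

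\begin{remark}
  \label{rem:compare}
  Uniqueness holds here in $\Li$, and not only in $\Li\cap\BV$. The
  bound~\eqref{eq:Linf} is that of~\cite[Theorem~2.4]{Rossi}. The
  other two bounds, as printed in the arXiv version of~\cite{Rossi},
  contain three slips and cannot be proved literally.
  \begin{itemize}
  \item The term $J$ is missing from the total variation bound,
    although it is present in the discrete
    estimate~\cite[Proposition~3.3]{Rossi} and in~\cite{CR16}. For
    $f=u$, $g=0$, $u_o=u_b=0$, $u_a=1$, the solution is
    $\mathbf{1}_{\{x<a+t\}}$, while the bound without $J$ is $0$.
  \item In the constant $\mathcal{K}_2$ of~\cite{Rossi}, the term with
    $\partial^2_{xu}f$ carries a leftover factor $\Delta t$. This
    factor must be deleted, not sent to $0$. For $f=xu$ on $]1,2[$,
    $g=0$ and all data equal to $1$, the solution is
    $\max\{1/x,e^{-t}\}$, while the total variation bound without that
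    term is $0$.
  \item In the time estimate, the norm of $g$ lacks the factor $b-a$.
    For $f=0$, $g=1$ and zero data, the solution is $u=t$
    and~\eqref{eq:Lip} is an equality.
  \end{itemize}
  Theorem~\ref{thm:main} implies the statement of~\cite{Rossi} so
  corrected. Indeed, with the norms involving $f$ and $g$ taken on
  $\Sigma_t$,
  \begin{align*}
    \mathcal{K}\leq\mathcal{K}_2={}&2\,\mathcal{C}_1
    +(b-a)\bigl(2\norm{\partial^2_{xx}f}+\norm{\partial_x g}\bigr)\\
    &+\tfrac12\bigl(3\,\mathcal{U}+\norm{u_a}_{\Li([0,t])}\bigr)
    \norm{\partial^2_{xu}f}+2\,\mathcal{U}\norm{\partial_u g}.
  \end{align*}
  The corrected Lipschitz constant in time is
  $2\norm{\partial_u f}$ times the total variation bound, plus
  $(b-a)(\norm{\partial_x f}+\norm{g})$. This is at least the constant
  in~\eqref{eq:Lip}.
\end{remark}

We turn to stability. Let $u$ solve~\eqref{eq:ibvp} with flux $f_1$,
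source $g_1$ and data $(u_o,u_a,u_b)$, and let $v$ solve it with
$f_2$, $g_2$ and $(v_o,v_a,v_b)$. In this setting $L$ is the larger of
the two constants $\norm{\partial_u f_i}_{\Li(\Sigma)}$; enlarging $L$
preserves~\eqref{eq:MV}. Let $U(t)$, $0<t\leq T$, be any non
decreasing family of compact intervals such that $u(t)$ and $v(t)$
take values in $U(t)$. Define
\begin{equation}
  \label{eq:errors}
  \begin{aligned}
    \Lambda(t)&=\min_{i=1,2}
    \norm{\partial_u g_i}_{\Li([0,t]\times[a,b]\times U(t))},\\
    A(t)&=\norm{\partial_u(f_1-f_2)(t,\cdot,\cdot)}_{\Li([a,b]\times U(t))},\\
    R_o(t)&=\int_a^b\Bigl(\norm{\partial_x(f_1-f_2)(t,x,\cdot)}_{\Li(U(t))}
    +\norm{(g_1-g_2)(t,x,\cdot)}_{\Li(U(t))}\Bigr)\dd x,\\
    R_c(t)&=2\norm{(f_1-f_2)(t,c,\cdot)}_{\Li(U(t))}+L\,|u_c(t)-v_c(t)|,
    \qquad c=a,b,
  \end{aligned}
\end{equation}
and $R=R_o+R_a+R_b$.

\begin{theorem}
  \label{thm:stab}
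  If both problems satisfy \textbf{(f)}, \textbf{(g)} and
  \textbf{(D)}, then for $0<t\leq T$
  \[
    \norm{u(t)-v(t)}_{\Lo}\leq e^{t\Lambda(t)}
    \Bigl(\norm{u_o-v_o}_{\Lo}+\int_0^t\bigl[R(s)
    +A(s)\min\{\tv(u(s)),\tv(v(s))\}\bigr]\dd s\Bigr).
  \]
\end{theorem}

\noindent For equal data, and $U(t)$ the larger of the two intervals
$[-\mathcal{U}(t),\mathcal{U}(t)]$, this
is~\cite[Theorem~2.6]{Rossi}.

\section{Existence of weak entropy solutions}
\label{sec:ex}

Hypotheses \textbf{(f)}, \textbf{(g)} and \textbf{(D)} are in force
from now on. We recall that a $\BV$ function $w$ of one variable has
one-sided limits and satisfies
\begin{equation}
  \label{eq:shift}
  \int|w(y)-w(y-r)|\dd y\leq r\,\tv(w),\qquad r>0,
\end{equation}
where the integral runs over the points at which the integrand is
defined.

Let $h=(b-a)/N$ and $x_j=a+jh$ for $j=0,\ldots,N$. Split
$\partial_u f=p-m$, where $p=(\partial_u f)^+$ and
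$m=(\partial_u f)^-$. Extend $u_a$ and $u_b$ to negative times by
$u_a(0^+)$ and $u_b(0^+)$.

\begin{algo}
  \label{alg}
  Set $w_0(t)=\frac1h\int_{t-h}^t u_a$ and
  $w_{N+1}(t)=\frac1h\int_{t-h}^t u_b$. For $j=1,\ldots,N$ solve
  \begin{equation}
    \label{eq:ode}
    \dot w_j=\frac{M_j-P_{j-1}}{h}+G(t,x_j,w_j),
    \qquad w_j(0)=u_o(x_j^-),
  \end{equation}
  where
  \[
    P_j=\int_{w_j}^{w_{j+1}}p(t,x_j,\xi)\dd\xi,\qquad
    M_j=\int_{w_j}^{w_{j+1}}m(t,x_j,\xi)\dd\xi,\qquad j=0,\ldots,N.
  \]
  Define $u_h(t,x)=w_j(t)$ for $x\in\,]x_{j-1},x_j[$.
\end{algo}

\noindent The right hand side of~\eqref{eq:ode} is continuous, and
globally Lipschitz in $(w_1,\ldots,w_N)$. Hence there is a unique
$\CC^1$ solution on $[0,T]$. Since $p,m\geq0$,
\begin{equation}
  \label{eq:sign}
  P_j\text{ and }M_j\text{ are non negative multiples of }w_{j+1}-w_j.
\end{equation}

\subsection{\texorpdfstring{$\Li$}{L infinity} bound}

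\begin{lemma}
  \label{lem:linf}
  For $t\in\,]0,T]$ and $j=0,\ldots,N+1$, we have
  $|w_j|\leq\mathcal{U}(t)$ on $[0,t]$.
\end{lemma}

\begin{proof}
  On $[0,t]$, the Lipschitz function
  $\mu=\max\{\mathcal{B}(t),|w_1|,\ldots,|w_N|\}$ also dominates
  $|w_0|$ and $|w_{N+1}|$, and $\mu(0)=\mathcal{B}(t)$. At a point of
  differentiability, either $\mu=\mathcal{B}(t)$ and $\dot\mu=0$, or
  $\mu=\pm w_j$ and $\dot\mu=\pm\dot w_j$ for some $1\leq j\leq N$. In
  the second case $\pm M_j\leq0\leq\pm P_{j-1}$ by~\eqref{eq:sign}, so
  that $\dot\mu\leq|G(\cdot,x_j,w_j)|$. Thus
  $\dot\mu\leq\mathcal{C}_1(t)+\mathcal{C}_2(t)\,\mu$ a.e., and
  Gronwall's lemma gives $\mu\leq\mathcal{U}(t)$.
\end{proof}

\subsection{BV estimates}

\begin{proposition}
  \label{prop:BV}
  For $t\in\,]0,T]$, we have on $[0,t]$
  \[
    V:=\sum_{j=0}^N|w_{j+1}-w_j|\leq\mathcal{V}(t),\qquad
    h\sum_{j=1}^N|\dot w_j|\leq
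    \norm{\partial_u f}_{\Li(\Sigma_t)}\mathcal{V}(t)
    +(b-a)\norm{G}_{\Li(\Sigma_t)}.
  \]
\end{proposition}

\begin{proof}
  Put $x_{N+1}=b$ and, for $j=0,\ldots,N+1$, let
  $G_j=G(\cdot,x_j,w_j)$ and $r_j=\dot w_j-G_j$. With
  $\sigma_j=\sgn(w_{j+1}-w_j)$ we have
  $\dot V=\sum_{j=0}^N\sigma_j(\dot w_{j+1}-\dot w_j)$ a.e., that is,
  \[
    \dot V=\sum_{j=1}^N(\sigma_{j-1}-\sigma_j)\,r_j
    +\sigma_N r_{N+1}-\sigma_0r_0+\sum_{j=0}^N\sigma_j(G_{j+1}-G_j).
  \]
  The first sum is non positive, because~\eqref{eq:ode}
  and~\eqref{eq:sign} give
  \[
    h\,(\sigma_{j-1}-\sigma_j)\,r_j
    =\bigl(\sigma_{j-1}M_j-|M_j|\bigr)
    +\bigl(\sigma_jP_{j-1}-|P_{j-1}|\bigr)\leq0.
  \]
  By Lemma~\ref{lem:linf}, the last sum is at most
  $\mathcal{C}_2(t)\,V+(b-a)\norm{\partial_x G}_{\Li(\Sigma_t)}$.
  Moreover
  \[
    |r_0|\leq|\dot w_0|+\mathcal{C}_1(t)
    +\norm{u_a}_{\Li([0,t])}\norm{\partial_u G}_{\Li(\Sigma_t)},
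  \]
  and likewise for $r_{N+1}$. Therefore
  \[
    \dot V\leq\mathcal{C}_2(t)\,V+\mathcal{K}(t)+|\dot w_0|+|\dot w_{N+1}|.
  \]
  Now $V(0)\leq\tv(u_o)+J$. By~\eqref{eq:shift},
  $\int_0^t|\dot w_0|\leq\tv(u_a;]0,t[)$ and
  $\int_0^t|\dot w_{N+1}|\leq\tv(u_b;]0,t[)$. Gronwall's lemma yields
  the first bound. The second one follows from~\eqref{eq:ode}, since
  $|P_j|+|M_j|\leq\norm{\partial_u f}_{\Li(\Sigma_t)}|w_{j+1}-w_j|$.
\end{proof}

\subsection{Discrete entropy inequality}

\begin{lemma}
  \label{lem:entropy}
  Fix $k$, $\phi$ and a sign in~\eqref{eq:MV}. If $(u,u_o,u_a,u_b)$ is
  replaced by $(u_h,u_h(0),w_0,w_{N+1})$, the left hand side
  of~\eqref{eq:MV} is at least $-Ch$, with $C$ independent of $h$.
\end{lemma}

\begin{proof}
  Let $\eta(z)=(z-k)^\pm$, $\sigma(z)=\sgn^\pm(z-k)$ and
  \[
    Q^p(t,x,z)=\int_k^z\sigma(\xi)\,p(t,x,\xi)\dd\xi,\qquad
    Q^m(t,x,z)=\int_k^z\sigma(\xi)\,m(t,x,\xi)\dd\xi.
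  \]
  Both lie between $0$ and $L\,\eta(z)$, and $Q=Q^p-Q^m$ equals
  $q^\pm(t,x,z,k)$. We omit the variable $t$ and write
  $\phi_j=\phi(x_j)$ and $[F]_j=F(x_j,w_{j+1})-F(x_j,w_j)$.

  As $\sigma$ is non decreasing,
  $\sigma(z)\int_z^{z'}c\leq\int_z^{z'}\sigma\,c$ for all $z,z'\in\R$
  and every continuous function $c\geq0$. Multiply~\eqref{eq:ode} by
  $h\,\sigma(w_j)$ and use this with $z=w_j$ and $z'=w_{j\pm1}$. For
  a.e.~$t$,
  \[
    h\Bigl(\frac{\mathrm{d}}{\mathrm{d}t}\eta(w_j)
    -\sigma(w_j)\,G(x_j,w_j)\Bigr)\leq[Q^m]_j-[Q^p]_{j-1}.
  \]
  Multiply by $\phi_j$ and sum over $j$. On the left, replace $x_j$ by
  $x\in\,]x_{j-1},x_j[$ in $\phi$ and $G$. On the right, replace
  $\phi_j[Q^p]_{j-1}$ by $\phi_{j-1}[Q^p]_{j-1}$. By
  Lemma~\ref{lem:linf} and Proposition~\ref{prop:BV}, the total error
  is $\OO(h)$ uniformly in $t$. Hence
  \[
    \int_a^b\bigl(\partial_t\eta(u_h)-\sigma(u_h)\,G(x,u_h)\bigr)\phi\dd x
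    \leq\sum_{j=1}^N\phi_j[Q^m]_j-\sum_{j=0}^{N-1}\phi_j[Q^p]_j+\OO(h).
  \]
  Let $\partial_x(Q\phi)$ be the derivative at fixed $z$. Integrating
  it on each cell gives
  \[
    \int_a^b\partial_x(Q\phi)(x,u_h)\dd x
    =\phi_NQ(b,w_N)-\phi_0Q(a,w_1)-\sum_{j=1}^{N-1}\phi_j[Q]_j.
  \]
  Subtract this identity from the previous inequality. The interior
  interfaces cancel, and
  \begin{align*}
    &\int_a^b\Bigl\{\phi\,\partial_t\eta(u_h)
    -\bigl(\partial_x(Q\phi)+\sigma\,G\,\phi\bigr)(x,u_h)\Bigr\}\dd x\\
    &\quad\leq\phi_0\bigl(Q^p(a,w_0)-Q^m(a,w_1)\bigr)
    +\phi_N\bigl(Q^m(b,w_{N+1})-Q^p(b,w_N)\bigr)+\OO(h)\\
    &\quad\leq L\,\eta(w_0)\,\phi_0+L\,\eta(w_{N+1})\,\phi_N+\OO(h).
  \end{align*}
  Finally,
  $\partial_x(Q\phi)+\sigma G\phi=Q\,\partial_x\phi
  +\sigma(z)\bigl(g(x,z)-\partial_x f(x,k)\bigr)\phi$. An integration
  by parts in time completes the proof.
\end{proof}

\subsection{Convergence towards an entropy weak solution}

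\begin{lemma}
  \label{lem:conv}
  Problem~\eqref{eq:ibvp} has a regular MV--solution
  $u\in(\Li\cap\BV)(\Pi)$
  satisfying~\eqref{eq:Linf}--\eqref{eq:Lip}.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:linf}, Proposition~\ref{prop:BV} and Helly's
  theorem, the maps $t\mapsto u_h(t)$ are uniformly Lipschitz with
  values in a fixed compact subset of $\Lo(]a,b[)$. By the
  Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in
  $\CC^0([0,T];\Lo)$ and a.e.~in $\Pi$. The
  bounds~\eqref{eq:Linf}--\eqref{eq:Lip} follow by lower
  semicontinuity, and they imply $u\in\BV(\Pi)$. Also, $u_h(0)$, $w_0$
  and $w_{N+1}$ converge in $\Lo$ to $u_o$, $u_a$ and $u_b$. In
  particular $u(0)=u_o$.

  For all but countably many $k$, the set $\{u=k\}$ is negligible. For
  these $k$ we have $\sgn^\pm(u_h-k)\to\sgn^\pm(u-k)$ a.e., so
  Lemma~\ref{lem:entropy} and dominated convergence
  give~\eqref{eq:MV}. Approximate any other $k$ by such values $k_n$,
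  from above for the sign $+$ and from below for the sign $-$. Then
  $\sgn^\pm(u-k_n)\to\sgn^\pm(u-k)$ pointwise, and~\eqref{eq:MV} holds
  for $k$ as well.
\end{proof}

\subsection{Uniqueness}

For small $\epsilon>0$, let $\chi_\epsilon$ be the continuous function
which is $1$ on $[a+2\epsilon,b-2\epsilon]$, $0$ outside
$[a+\epsilon,b-\epsilon]$, and affine on the two remaining intervals.
Given a weight $\theta=\theta(t)\geq0$, set
\[
  \langle F\rangle_\epsilon=\frac1\epsilon\int_0^T
  \int_{a+\epsilon}^{a+2\epsilon}F(t,x)\,\theta(t)\dd x\dd t.
\]
It suffices to study the endpoint $a$, since the change
$x\mapsto a+b-x$, $f\mapsto-f$ exchanges the two endpoints.

\begin{lemma}
  \label{lem:bdry}
  If $u$ is an MV--solution, $k\in\Li(I)$ and $\theta\in\Lo(I;\R^+)$,
  then
  \begin{equation}
    \label{eq:weak}
    \limsup_{\epsilon\to0}
    \bigl\langle q^\pm(t,a,u(t,x),k(t))\bigr\rangle_\epsilon
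    \leq L\int_0^T(u_a-k)^\pm\,\theta\dd t.
  \end{equation}
  If $u$ is regular, then for a.e.~$t$ and all $k\in\R$
  \begin{equation}
    \label{eq:strong}
    q^\pm(t,a,u(t,a^+),k)\leq L\,(u_a(t)-k)^\pm.
  \end{equation}
\end{lemma}

\begin{proof}
  First let $k$ be constant and $\theta\in\CC^1_c(I)$.
  In~\eqref{eq:MV} take $\phi=\theta\,(1-\chi_\epsilon)$ on the left
  half of $[a,b]$ and $\phi=0$ on the right half. This gives
  $\langle q^\pm(t,a,u,k)\rangle_\epsilon\leq
  L\int_0^T(u_a-k)^\pm\theta\dd t+\OO(\epsilon)$,
  hence~\eqref{eq:weak}. The averages in~\eqref{eq:weak} are
  continuous in $\theta\in\Lo$ and in $k\in\Li$, uniformly in
  $\epsilon$. So~\eqref{eq:weak} extends to $\theta\in\Lo$ by density,
  then to simple functions $k$ by summing over their level sets, and
  then to $k\in\Li$ by uniform approximation.

  If $u$ is regular, the left hand side of~\eqref{eq:weak} equals
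  $\int_0^Tq^\pm(t,a,u(t,a^+),k)\,\theta\dd t$ by dominated
  convergence. Thus, for a.e.~$t$, \eqref{eq:strong} holds for all
  rational $k$, and by continuity for all $k$.
\end{proof}

The next estimate is written for two problems, with the
notation~\eqref{eq:errors}. For Theorem~\ref{thm:main} only the case
of identical problems is needed, and then $A=R=0$.

\begin{proposition}
  \label{prop:comp}
  Let $u$ and $v$ be MV--solutions to the two problems, with $v$
  regular, and let $D(t)=\norm{u(t)-v(t)}_{\Lo(]a,b[)}$. Then, for all
  $\theta\in\CC^1_c([0,T[;\R^+)$,
  \begin{equation}
    \label{eq:comp}
    \theta(0)\norm{u_o-v_o}_{\Lo}+\int_0^T\Bigl\{D\,\theta'
    +\bigl(\Lambda D+A\tv(v(t))+R\bigr)\theta\Bigr\}\dd t\geq0.
  \end{equation}
\end{proposition}

\begin{proof}
  We write $q_i$, $q_i^\pm$ for the functions $q$, $q^\pm$ built from
  $f_i$.

  \smallskip
  \noindent\textbf{Step 1: the interior.}
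  Let $X=(t,x)$, $Y=(s,y)$ and $\phi(X)=\theta(t)\chi_\epsilon(x)$.
  Fix $\omega\in\CC^1_c(]0,1[^2;\R^+)$ with integral $1$, and set
  \[
    \omega_\delta=\delta^{-2}\,\omega\bigl((Y-X)/\delta\bigr),\qquad
    \psi(X,Y)=\phi(X)\,\omega_\delta.
  \]
  For small $\delta$ and all $X\in\Pi$, the function $\psi(X,\cdot)$
  has compact support in $\Pi$. Abbreviate $u=u(X)$ and $v=v(Y)$.
  Apply~\eqref{eq:MV}, summed over the two signs, to $u$ with $k=v(Y)$
  and test function $\psi(\cdot,Y)$, and to $v$ with $k=u(X)$ and test
  function $\psi(X,\cdot)$. Integrate each inequality in the other
  variable and add them. The only boundary term left is the initial
  term of $u$, and the integrand over $\Pi\times\Pi$ is
  \begin{align*}
    &|u-v|\,(\partial_t\psi+\partial_s\psi)
    +q_1(X,u,v)\,\partial_x\psi+q_2(Y,u,v)\,\partial_y\psi\\
    &\quad+\sgn(u-v)\bigl(g_1(X,u)-g_2(Y,v)
    +\partial_x f_2(Y,u)-\partial_x f_1(X,v)\bigr)\psi.
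  \end{align*}
  Set $H(X,Y,z)=\bigl(q_2(Y,u,z)-q_1(X,u,z)\bigr)\psi(X,Y)$. Its
  derivative in $y$ at fixed $z$ satisfies
  \[
    (\partial_yH)(X,Y,v)=(q_2-q_1)\,\partial_y\psi
    +\sgn(u-v)\bigl(\partial_x f_2(Y,u)-\partial_x f_2(Y,v)\bigr)\psi.
  \]
  Since $\nabla_X\psi+\nabla_Y\psi=\omega_\delta\nabla\phi$, we obtain
  \begin{equation}
    \label{eq:double}
    \begin{aligned}
      0\leq{}&\iint_{\Pi\times\Pi}\bigl\{|u-v|\,\partial_t\phi
      +q_1(X,u,v)\,\partial_x\phi+E\,\phi\bigr\}\,\omega_\delta\dd X\dd Y\\
      &+\int_\Pi\int_a^b|u_o(x)-v|\,\psi(0,x,Y)\dd x\dd Y
      +\iint_{\Pi\times\Pi}(\partial_yH)(X,Y,v)\dd X\dd Y,
    \end{aligned}
  \end{equation}
  where
  $E=|g_1(X,u)-g_2(Y,v)|+|\partial_x f_2(Y,v)-\partial_x f_1(X,v)|$.

  The function $H$ vanishes for $y$ near $a$ and $b$, and
  $\partial_yH$ is bounded for bounded $z$. Write $\partial_yH$ as a
  limit of difference quotients and shift the variable $y$. The last
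  integral in~\eqref{eq:double} becomes
  \[
    \lim_{r\to0^+}\frac1r\iint_{\Pi\times\Pi}
    \bigl\{H(X,Y,v(s,y-r))-H(X,Y,v(s,y))\bigr\}\dd X\dd Y.
  \]
  Now $H$ is Lipschitz in $z$ and, for a.e.~$z\in U(s)$,
  \[
    |\partial_zH|=|\partial_u f_2(Y,z)-\partial_u f_1(X,z)|\,\psi
    \leq\bigl(A(s)+\OO(\delta)\bigr)\psi.
  \]
  Also $\int_\Pi\psi\dd X\leq\theta(s)+\OO(\delta)$.
  By~\eqref{eq:shift}, the limit above is at most
  $\int_0^TA\tv(v(s))\,\theta\dd s+\OO(\delta)$.

  Let $\delta\to0$ in~\eqref{eq:double}. By continuity of translations
  in $\Lo$, the first integral tends to the integral over $\Pi$ of the
  braces at $Y=X$. There $\int_a^bE\dd x\leq\Lambda D+R_o$, as one
  sees by inserting either $g_1(X,v)$ or $g_2(X,u)$. The second
  integral tends to $\int_a^b|u_o-v_o|\,\phi(0,x)\dd x$, because
  $v(s)\to v_o$ in $\Lo$ as $s\to0$. Hence
  \begin{equation}
    \label{eq:interior}
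    \begin{aligned}
      0\leq{}&\theta(0)\norm{u_o-v_o}_{\Lo}
      +\iint_\Pi|u-v|\,\theta'\chi_\epsilon\dd x\dd t
      +\int_0^T\bigl(\Lambda D+A\tv(v(t))+R_o\bigr)\theta\dd t\\
      &+\iint_\Pi q_1(t,x,u,v)\,\theta\,\chi_\epsilon'\dd x\dd t,
    \end{aligned}
  \end{equation}
  where both $u$ and $v$ are now evaluated at $(t,x)$.

  \smallskip
  \noindent\textbf{Step 2: the boundary.}
  Let $\bar v(t)=v(t,a^+)$. By dominated convergence, the part of the
  last integral in~\eqref{eq:interior} near $x=a$ is
  $\langle q_1(t,a,u,\bar v)\rangle_\epsilon+o(1)$ as $\epsilon\to0$.
  From now on we omit the arguments $(t,a)$. Set
  $k_-=\min\{\bar v,u_a\}$ and $k_+=\max\{\bar v,u_a\}$, and let
  $\hat u(t,x)$ be the point of $[k_-(t),k_+(t)]$ closest to $u(t,x)$.
  This point lies between $u$ and $\bar v$, so
  \begin{equation}
    \label{eq:split}
    q_1(u,\bar v)=q_1(u,\hat u)+q_1(\hat u,\bar v)
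    =q_1^+(u,k_+)+q_1^-(u,k_-)+q_1(\bar v,\hat u).
  \end{equation}
  Since $(u_a-k_\pm)^\pm=0$, the averages of the first two terms on
  the right have non positive upper limits, by~\eqref{eq:weak}. For
  the third term, note that $\hat u$ also lies between $\bar v$ and
  $u_a$. Choose the sign for which $\pm(\bar v-u_a)\geq0$ and
  apply~\eqref{eq:strong} to $v$:
  \[
    q_2(\bar v,\hat u)=q_2^\pm(\bar v,\hat u)
    \leq L\,(v_a-\hat u)^\pm\leq L\,|v_a-u_a|.
  \]
  As $\bar v,\hat u\in U(t)$, replacing $q_2$ by $q_1$ costs at most
  $2\norm{(f_1-f_2)(t,a,\cdot)}_{\Li(U(t))}$. Thus
  $q_1(\bar v,\hat u)\leq R_a$, and
  \[
    \limsup_{\epsilon\to0}\,\langle q_1(u,\bar v)\rangle_\epsilon
    \leq\int_0^TR_a\,\theta\dd t.
  \]
  By symmetry, the endpoint $b$ contributes at most
  $\int_0^TR_b\,\theta\dd t$. Letting $\epsilon\to0$
  in~\eqref{eq:interior} gives~\eqref{eq:comp}.
\end{proof}

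\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:stab}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:conv} provides a solution, call it $v$, with all the
  stated properties. Let $u$ be any MV--solution to the same problem.
  Apply Proposition~\ref{prop:comp}, with $U(t)$ a fixed interval
  containing the values of $u$ and $v$. Here $A=R=0$ and $u_o=v_o$.
  Letting $\theta$ approximate $\mathbf{1}_{[0,t]}$, we get
  $D(t)\leq\Lambda(T)\int_0^tD$ for a.e.~$t$. By Gronwall's lemma,
  $u=v$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
  By Theorem~\ref{thm:main}, both solutions are regular, $D$ is
  Lipschitz and $D(0)=\norm{u_o-v_o}_{\Lo}$. So~\eqref{eq:comp} gives
  $D'\leq\Lambda D+R+A\tv(v(t))$ a.e. The quantities $\Lambda$, $A$
  and $R$ do not change when the two problems are exchanged. Therefore
  \[
    D'\leq\Lambda D+R+A\min\{\tv(u(t)),\tv(v(t))\}
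    \qquad\text{for a.e.~}t.
  \]
  Since $\Lambda$ is non decreasing, Gronwall's lemma gives the
  estimate.
\end{proof}

\end{document}
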